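# The integers $n+\omega(n)$ have density $1-1/e$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega(m)$ be the number of distinct prime factors of $m$, and let $r(n)$ count the solutions of $m+\omega(m)=n$. We prove that, in natural density, $r(n+1),\dots,r(n+h)$ are distributed as independent Poisson variables of mean $1$. In particular, the integers of the form $m+\omega(m)$ have density $1-1/e$. This proves conjectures of Erdős, Sárközy and Pomerance and of Kucheriaviy, and answers a question of Gabdullin, Iudelevich and Luca.

## 1. Introduction

Throughout, $f:\mathbb N\to\mathbb Z_{\ge0}$ is an additive function with $f(p)=1$ for all primes $p$, such as $\omega$ or $\Omega$. Put
$$r(n)=\#\{m\ge1:\ m+f(m)=n\}.$$

### Previous results

For $f=\omega$, Erdős, Sárközy and Pomerance [2] conjectured in 1985 that $r(n)\ge2$ for $\gg x$ integers $n\le x$. They later proved that $r(n)\ge1$ for $\gg x$ integers $n\le x$ [3], and that $r$ is unbounded [4].

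Kucheriaviy [8] proved, for every $f$ as above, that $r(n)=0$ for $\gg x/\log\log x$ integers $n\le x$. He conjectured that the true order is $x$. He also deduced the lower bound $\gg x/\log\log x$ for the number of solutions of $m+f(m)=m'+f(m')$ with $m<m'\le x$. To my knowledge these are the best previous bounds.

Gabdullin, Iudelevich and Luca [5] reproved the lower bound of [3], and obtained analogues for the divisor function and Euler's function. They singled out as open the problem of showing that $m+\omega(m)$ misses a positive proportion of the integers. Their computations suggested a range of density about $0.73$.

### New results

**Theorem 1.** For all integers $h\ge1$ and $k_1,\dots,k_h\ge0$,
$$\lim_{x\to\infty}\frac1x\#\{n\le x:\ r(n+i)=k_i\ \text{ for }1\le i\le h\}=\prod_{i=1}^h\frac{e^{-1}}{k_i!}.$$

Thus the integers not of the form $m+f(m)$ have density $1/e$, and those with at least two representations have density $1-2/e$. This proves both conjectures. The range has density $1-1/e=0.632\ldots$, so the value $0.73$ does not persist in the limit. Among the gaps between consecutive elements of the range, the proportion equal to $g$ is $(e-1)e^{-g}$.

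**Theorem 2.** Let $f=\omega$. For each fixed $k\ge1$,
$$\sum_{n\le x}\binom{r(n)}k\sim\frac x{k!}.$$
In particular, $m+\omega(m)=m'+\omega(m')$ has $(\frac12+o(1))x$ solutions with $m<m'\le x$.

The $k$-th moment of $r$ involves the exact values of $f$ at $k$ nearby integers, and hence their parities. Recent work on two-point correlations, such as that of Tao and Teräväinen [12] and the preprint [10], bears on $k=2$. The density of the range involves every $k$. We do not use these results, or any unproved case of Chowla's conjecture.

### Method

Add the points $m+f(m)$ one residue class $m \bmod q$ at a time. If each new class is equidistributed with respect to the set covered so far, then the uncovered proportion at the end is $(1-1/q)^q\to1/e$.

The obstacle is that the large prime factors of different integers might conspire. By additivity, however, the same large primes govern $f(m)$ and $f(pm)$ for small $p$. We construct a family of intervals in which most values of $f$ are shared in this way among many intervals (Lemma 4). A conspiracy in many intervals at once would let us predict $f$ more accurately than is possible (Lemma 2). The only exception comes from test functions of low complexity, which we treat with a theorem of Matomäki, Radziwiłł and Tao (Proposition 3).

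Several ingredients adapt known ideas. Lemma 1 is a form of the Kubilius model. Lemma 2 is in the spirit of Tao's use of entropy [11]. Section 3 uses the Daboussi–Kátai bilinear method [7]. Lemma 4 exploits the overlaps behind the Duffin–Schaeffer counterexample [1], and Lemma 5 is a bound of dual Sudakov type.

## 2. The independent model

### A reduction

Replace $f(p^a)$ by $1$ whenever $p^a>z$. This changes $f(m)$ for $O(x/\sqrt z)$ integers $m\le x$. Since $f\ge0$, it changes $r(n)$ for $O(x/\sqrt z)$ integers $n\le x$. As $z$ is arbitrary, we may assume that there is an integer $c_0\geq1$ with
$$f(p^a)=1\quad\text{whenever } p\ge c_0 \text{ or } a\ge c_0.$$
Then $f=\omega+O(1)$. Implied constants may depend on $f$ and $h$, and $x$ is always large.

### Notation

Write $e(\alpha)=e^{2\pi i\alpha}$, and let $\|\alpha\|$ be the distance from $\alpha$ to $\mathbb Z$. Set
$$L=\log\log x,\qquad \lambda=\log L,\qquad H=\lfloor\sqrt L\rfloor,\qquad J=\lfloor H\lambda^{1/10}\rfloor,\qquad B=\lambda^{3/5},$$
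$$w=\lambda^{1/4},\qquad \Pi=\prod_{p\le w}p^{c_0},\qquad Q=\Pi^{\lceil w\rceil}.$$
Then $\log Q\ll\lambda^{1/2}$, so $Q=H^{o(1)}$. Also $\Pi$ exceeds every fixed power of $\lambda$.

Let $\mathcal P$ be the set of primes in $(L^6,x^{1/L^4}]$, and let $\Lambda=\sum_{p\in\mathcal P}1/p$. Then $L-\Lambda\asymp\lambda$. Define
$$\xi(m)=f(m)-\lfloor L\rfloor,\qquad \ell(m)=\#\{p\in\mathcal P:p\mid m\}-\lfloor\Lambda\rfloor.$$
For $\sqrt x\le X\le x^2$, the Turán–Kubilius inequality gives
$$\sum_{m\le X}\xi(m)^2\ll XH^2,\qquad \sum_{m\le X}(\xi(m)-\ell(m))^2\ll X\lambda.\tag{1}$$
Call $m$ *typical* if $|\xi(m)|\le J/2$ and $|\xi(m)-\ell(m)|\le B$. By (1), only $O(X\lambda^{-1/5})=o(X)$ integers $m\le X$ are atypical.

Let $Z,Z_0,Z_1,\dots$ be independent copies of $\mathrm{Poisson}(\Lambda)-\lfloor\Lambda\rfloor$. By Stirling's formula and unimodality,
$$\mathbb P(Z=j)\ll\frac1H,\qquad \mathbb P(Z\equiv j\bmod q)\ll\frac1q+\frac1H.\tag{2}$$

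Call a list of integer linear forms $\psi_i(t)=a_it+b_i$, $1\le i\le n$, *admissible* if $n\le L$, $1\le a_i\le L$, $0\le b_i\le L$, and the ratios $b_i/a_i$ are distinct.

**Lemma 1.** Let the $\psi_i$ be admissible, and let $t$ be a uniformly random integer in $[1,X]$, where $X\ge\sqrt x$. Then $(\ell(\psi_i(t)))_{i\le n}$ is within total variation distance $O(L^{-4})$ of $(Z_i)_{i\le n}$.

*Proof.* For each $p\in\mathcal P$, the conditions $p\mid\psi_i(t)$ define $n$ distinct residue classes modulo $p$. Let $\mathbf S=\{(p,i):p\in\mathcal P,\ p\mid\psi_i(t)\}$. Write $\mathbb P^*$ for probability when $t$ is uniform modulo $\prod_{p\in\mathcal P}p$.

For a fixed set $S$, the event $S\subset\mathbf S$ is empty or a single residue class. Its probabilities under $\mathbb P$ and $\mathbb P^*$ therefore differ by $O(1/X)$, and the latter is at most $\prod_{(p,i)\in S}1/p$.

Put $K=\lfloor L^3\rfloor$. For either measure, Bonferroni's inequalities give
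$$\mathbb P(\mathbf S=S)=\sum_{|S'|<K}(-1)^{|S'|}\mathbb P(S\cup S'\subset\mathbf S)+O\Big(\sum_{|S'|=K}\mathbb P(S\cup S'\subset\mathbf S)\Big),$$
where $S'$ is disjoint from $S$. Since $n\Lambda\le L^2$,
$$\sum_{|S|<K}|\mathbb P(\mathbf S=S)-\mathbb P^*(\mathbf S=S)|\ll\frac{(n|\mathcal P|+1)^{2K}}X+e^{n\Lambda}\frac{(n\Lambda)^K}{K!}\ll e^{-L}.$$
Also $\mathbb P^*(|\mathbf S|\ge K)\le(n\Lambda)^K/K!\ll e^{-L}$. So we may work with $\mathbb P^*$.

Under $\mathbb P^*$, the vectors $(1_{p\mid\psi_i(t)})_{i\le n}$ are independent for different $p$. Each is within distance $O(n^2/p^2)$ of a vector of independent $\mathrm{Poisson}(1/p)$ variables. Summing over $p>L^6$ proves the lemma. ∎

The next lemma concerns $f$ itself, including its large prime factors.

**Lemma 2 (no prediction).** Fix $A>3$. Let the $\psi_i$ be admissible, let $t$ be uniform in $[1,X]$ with $\sqrt x\le X\le x$, and put $\xi_i=\xi(\psi_i(t))$. Suppose that each set $\mathcal B_i\subset\mathbb Z$ is a function of $\xi_1,\dots,\xi_{i-1}$, and that $|\mathcal B_i|\le H\lambda^{-A}$. Then, for $x$ large in terms of $A$,
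$$\sum_{i\le n}\mathbb P(\xi_i\in\mathcal B_i)\le \frac{4n}A.$$

*Proof.* Put $\ell_i=\ell(\psi_i(t))$. There are $O(\lambda)$ primes dividing $a_i$. Any other prime $p\le X$ divides $\psi_i(t)$ with probability $O(1/p)$, and at most one prime exceeding $X$ divides $\psi_i(t)$. Hence $\mathbb E|\xi_i-\ell_i|\ll\lambda$.

With probability $1-O(1/\lambda)$, the vector $(\xi_i-\ell_i)_i$ therefore lies in
$$\mathcal G=\Big\{g\in\mathbb Z^n:\sum|g_i|\le n\lambda^2\Big\}.$$
This set has at most $(2e(1+\lambda^2))^n$ elements.

Extend each function $\mathcal B_i$ to all of $\mathbb Z^{i-1}$, using the empty set where it is undefined. For fixed $g\in\mathcal G$, let $E_g$ be the event that
$$\ell_i+g_i\in\mathcal B_i(\ell_1+g_1,\dots,\ell_{i-1}+g_{i-1})$$
for at least $3n/A$ indices $i$.

Suppose first that the $\ell_i$ are replaced by the $Z_i$. By (2), each inclusion has probability at most $C\lambda^{-A}$ conditionally on the earlier variables, for an absolute $C\ge1$. So $E_g$ has probability at most $2^n(C\lambda^{-A})^{3n/A}\le(2C\lambda^{-3})^n$. The union of the $E_g$ then has probability $O(1/\lambda)$.

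This union depends only on $(\ell_i)_i$, so by Lemma 1 its true probability is also $O(1/\lambda)$. The sum in the lemma is thus at most $3n/A+O(n/\lambda)$. ∎

## 3. Test functions of low complexity

We use the following case of [9, Lemma 2.2 and Theorem 2.3].

**Theorem (Matomäki–Radziwiłł–Tao).** Let $X$ be large, let $K$ be an integer with $10\le K\le\log X$, and let $(\log K)^5\le W\le K^{1/250}$. There is a set $\mathcal S$, consisting of all but $O(X\log W/\log K)$ of the integers in $[1,X]$, with the following property. Suppose that $g$ is multiplicative, $|g|\le1$, and
$$\sum_{p\le X}\frac{1-\operatorname{Re}\big(g(p)\overline{\chi}(p)p^{-iv}\big)}p\ge3\log W\tag{3}$$
for all $|v|\le X$ and all Dirichlet characters $\chi$ of modulus at most $W$. Then, for every real $\beta$,
$$\sum_{n\in\mathbb Z}\Big|\sum_{n<m\le n+K}1_{\mathcal S}(m)g(m)e(\beta m)\Big|\ll \frac{\log K}{W^{1/4}}KX.\tag{4}$$

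A *pattern* of a function $F:\mathbb Z/q\mathbb Z\times\mathbb Z\to[-1,1]$ is an array $(F(a,n+j))_{a\bmod q,\ 0\le j<H}$ with $n\in\mathbb Z$.

**Proposition 3.** Fix $c>0$. Let $q\le Q$ and $x/2\le X\le2x$, and suppose that $F$ has at most $\exp(H^{1-c})$ distinct patterns. Then, uniformly in $q$, $X$ and $F$,
$$S(F):=\sum_{m\le X}F(m,m+\xi(m))=\frac1q\sum_{a\bmod q}\ \sum_{1\le n\le X}F(a,n)+o(x).$$

*Proof.* Set
$$Y=\lfloor\lambda^{9/10}\rfloor,\qquad M=q\operatorname{lcm}(1,\dots,Y),\qquad R=\exp(\lambda^{19/20}),$$
$$H_1=\lfloor H/R^3\rfloor,\qquad H_2=\lfloor H/R^2\rfloor,\qquad U=\lfloor H^{1/4}\rfloor.$$
Then $M=R^{o(1)}$ and $R=H^{o(1)}$.

Let $\kappa$ be the law of $M(u-u')$, with $u,u'$ independent and uniform in $\{1,\dots,H_1\}$. Let $\nu$ be the uniform law on $\{0,\dots,U-1\}$. For a signed measure $\mu$, write $F_\mu(a,n)=\sum_u\mu(u)F(a,n+u)$. We replace $F$ first by $F_\kappa$ and then by $F_{\kappa*\nu}$, and finally evaluate $S(F_{\kappa*\nu})$.

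**Step 1: $S(F-F_\kappa)=o(x)$.** Put $G=F-F_\kappa$. For all $a$ and $n$,
$$\frac1{H_2}\sum_{u=1}^{H_2}G(a,n+Mu)\ll\frac{H_1}{H_2}\ll\frac1R.\tag{5}$$

Let $P$ run over the multiples of $Y$ in $[\lambda,\exp(\lambda^{1/20})]$, and let $I_P$ be the set of primes in $(P,P+Y]$. Then $\sigma=\sum_P\sum_{p\in I_P}1/p$ tends to infinity. By Turán–Kubilius and Cauchy–Schwarz,
$$\sigma S(G)=\sum_P\sum_{p\in I_P}\sum_{m\le X/p}G(pm,pm+\xi(pm))+O(x\sqrt\sigma).$$
We have $\xi(pm)=\xi(m)+1$ unless $p\mid m$. Making this substitution and extending the range to $m\le X/P$ costs $O(xY/\lambda)$. Discarding atypical $m$ costs $o(\sigma x)$. Thus
$$\sigma S(G)=\sum_P\sum_{\substack{m\le X/P\\ m\text{ typical}}}\ \sum_{p\in I_P}G(pm,pm+\xi(m)+1)+o(\sigma x).\tag{6}$$

Fix $P$. Define
$$\Psi(m,j)=1_{|j|\le J}\Big|\sum_{p\in I_P}G(pm,pm+j+1)\Big|^2.$$
We claim that, for every integer $t$,
$$\sum_{0\le b<H}\sum_j\Psi(t+b,j)\ll HJY.\tag{7}$$
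Expand the square. The diagonal terms contribute $O(HJY)$. For $p\ne p'$, the number $s=M/(p-p')$ is an integer divisible by $q$. For $1\le u\le H_2$, the shift
$$(m,j)\mapsto(m+su,\ j-p'su)$$
fixes $m\bmod q$ and $p'm+j$, and increases $pm+j$ by $Mu$. It changes the sum over the box by $O(JPMH_2)=O(HJ/R)$. Averaging over $u$ and using (5), we see that each pair $p\ne p'$ contributes $O(HJ/R)$. This proves (7).

The array $(\Psi(t+b,j))_{0\le b<H,\,j}$ is determined by $t\bmod q$ and $O(YPJ/H)=H^{o(1)}$ patterns of $F$. So at most $\exp(H^{1-c/2})$ such arrays occur.

Fix one of them, say $\Psi_0$. The $H$ random variables $\sum_{|g|\le B}\Psi_0(b,Z_b+g)$ are independent and lie in $[0,\lambda^3]$. By (2) and (7), their sum has expectation $O(BJY)=O(H\lambda^{8/5})$. By Hoeffding's inequality, the sum exceeds its expectation by $H$ with probability at most $\exp(-2H/\lambda^6)$.

Take a union bound over the arrays, and then apply Lemma 1 to the forms $t+b$. For all but a proportion $O(L^{-4})$ of the $t\le X/P$, we get
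$$\sum_{0\le b<H}\ \sum_{|g|\le B}\Psi(t+b,\ell(t+b)+g)\ll H\lambda^{8/5}.$$
For the remaining $t$, the left side is at most $H\lambda^3$. Averaging over $t$ gives
$$\sum_{\substack{m\le X/P\\ m\text{ typical}}}\Psi(m,\xi(m))\ll\frac xP\lambda^{8/5}.$$
By Cauchy–Schwarz, the triple sum in (6) is $\ll x\lambda^{4/5}\sum_P1/P\ll x\lambda^{-1/20}$. This completes Step 1.

**Step 2: $S(F_\mu)=o(x)$ for $\mu=\kappa-\kappa*\nu$.** We apply the quoted theorem with $K=2J$ and $W=R^{20}$. The set $\mathcal S$ then omits $o(x)$ integers.

We first check (3) for $g(m)=e(\alpha f(m))$ with $\|\alpha\|\ge H^{-1/2}$. Put $y=\exp((\log X)^{3/4})$. A standard consequence of the Vinogradov–Korobov zero-free region (compare [9, §1]) is that, for the $\chi$ and $v$ in (3),
$$\sum_{y<p\le X}\frac{\overline\chi(p)}{p^{1+iv}}=1_{\chi\text{ principal}}\int_y^X\frac{du}{u^{1+iv}\log u}+O(1).$$
If $\chi$ is nonprincipal or $|v|\ge1/\log y$, this is $O(1)$. Since $g(p)=e(\alpha)$ for all $p$, the left side of (3) is then at least $L/4-O(1)$. Otherwise $\sum_{p\le y}|p^{-iv}-1|/p\ll1$, and the primes in $(W,y]$ contribute at least $(1-\cos2\pi\alpha)L/2-O(1)\gg H$. In both cases (3) holds.

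Now write
$$S(F_\mu)=\sum_n\sum_{m\le X}F(m,n)\,\mu(n-m-\xi(m)).$$
The measure $\mu$ is supported in $[-H,H]$, and $\sum_u|\mu(u)|\le2$. At a cost of $o(x)$ we may therefore impose $m\in\mathcal S$ and $n-J<m\le n+J$, the latter condition being automatic for typical $m$.

Expand $F(\cdot,n)$ in additive characters modulo $q$, and apply Fourier inversion with $\hat\mu(\alpha)=\sum_u\mu(u)e(\alpha u)$. This gives
$$|S(F_\mu)|\le o(x)+\sum_{b\bmod q}\int_0^1|\hat\mu(\alpha)|\sum_n\Big|\sum_{n-J<m\le n+J}1_{\mathcal S}(m)\,e\big(\alpha f(m)+(\alpha+b/q)m\big)\Big|\,d\alpha.$$
Here $\hat\kappa\ge0$, $\int_0^1\hat\kappa=\kappa(0)=1/H_1$, and $|\hat\mu(\alpha)|\ll\hat\kappa(\alpha)\min(1,U\|\alpha\|)$. Bound the inner sum trivially when $\|\alpha\|<H^{-1/2}$, and use (4) otherwise. Since $qJ/H_1=R^{3+o(1)}$, we obtain
$$S(F_\mu)\ll o(x)+\frac{qJx}{H_1}\big(UH^{-1/2}+R^{-4}\big)=o(x).$$

**Step 3: the main term.** The function $F_{\kappa*\nu}$ is $(2/U)$-Lipschitz in its second variable. By (1), we may replace $\xi$ by $\ell$ in $S(F_{\kappa*\nu})$ at a cost of $o(x)$. This leaves
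$$\frac1U\sum_{m\le X}\sum_{0\le u<U}F_\kappa(m,m+\ell(m)+u).$$
Terms with $|\ell(m)+u|>J$ come from atypical $m$ and may be discarded. In the other terms, write $m+\ell(m)+u=t+J$ and $m=t+b$. Then
$$S(F_{\kappa*\nu})=\sum_{1\le t\le X}\sum_{a\bmod q}F_\kappa(t+a,t+J)K_a(t)+o(x),$$
where
$$K_a(t)=\frac1U\#\{0\le b\le2J:\ b\equiv a\bmod q,\ \ 0\le J-b-\ell(t+b)<U\}.$$

Suppose that the $\ell(t+b)$ are replaced by the $Z_b$. Then $\operatorname{Var}K_a\le\mathbb EK_a/U$, and
$$\mathbb EK_a=\mathbb P(J-Z-u\equiv a\bmod q,\ |Z+u|\le J),$$
where $u$ has law $\nu$ and is independent of $Z$. Hence
$$\sum_a\mathbb E|K_a-1/q|\le\sqrt{q/U}+q/U+\mathbb P(|Z+u|>J)=o(1).$$
Since $\sum_aK_a\le2J+1$, Lemma 1 gives the bound $o(1)$ for the true $K_a(t)$ as well. We may therefore replace $K_a(t)$ by $1/q$. Removing the shift by $J$ and the averaging over $\kappa$ then costs $O(J)$, and the proposition follows. ∎

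## 4. Two combinatorial lemmas

For a finite set $\Phi\subset\mathbb N$ and $\theta\in[0,1)$, put
$$d(\theta)=\#\{q\in\Phi:q\theta\in\mathbb Z\},\qquad E=\sum_\theta d(\theta)=\sum_{q\in\Phi}q.$$

**Lemma 4.** Fix $0<\delta<1/3$. For large $x$ there are $q_0\ge1$ and a nonempty set $\Phi$ such that every $q\in\Phi$ satisfies $\Pi\mid q\mid Q$ and $q_0\le q\le(1+o(1))q_0$, and
$$\sum_{\theta:\ d(\theta)<w^\delta}d(\theta)\ll\delta E.$$
The implied constant does not depend on $\delta$.

*Proof.* Put $D=w^{3\delta}$ and $\eta=w^{-\delta}$. For $i\ge0$ define
$$\Phi_i=\{q:\ \Pi\mid q\mid Q,\ e^{\eta i}\le q<e^{\eta(i+1)}\},\qquad C_i=e^{-\eta i}\sum_{b\mid Q,\ b\le2e^{\eta i}/D}b.$$
Let $\tau$ be the divisor function. Summing a geometric series for each $b$ gives $\sum_iC_i\ll\tau(Q)/(\eta D)$. On the other hand,
$$\sum_i|\Phi_i|=\tau(Q/\Pi)\ge(1-1/w)^{\pi(w)}\tau(Q)\ge\tau(Q)/2.$$
So some nonempty $\Phi_i$ has $C_i\ll|\Phi_i|/(\eta D)$. Take $\Phi=\Phi_i$ and $q_0=e^{\eta i}$.

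We must count the pairs $(q,a)$ with $q\in\Phi$, $0\le a<q$ and $d(a/q)<w^\delta$. The pairs for which $a$ is divisible by no prime in $(D,w]$ number $E\prod_{D<p\le w}(1-1/p)\ll\delta E$.

For any other pair, the reduced denominator of $a/q$ divides $Q$ and is at most $2q_0/D$. There are at most $q_0C_i$ such fractions. Those with $d(\theta)<w^\delta$ account for at most $w^\delta q_0C_i\ll w^{-\delta}E$ pairs. ∎

Let $N$ be prime and $s\ge2$. The Gowers norm of $g:\mathbb Z/N\mathbb Z\to\mathbb R$ is defined by
$$\|g\|_{U^s}^{2^s}=\mathbb E_{n,u_1,\dots,u_s}\prod_{\epsilon\in\{0,1\}^s}g(n+\epsilon\cdot u).$$
It is a translation-invariant norm, and $|\mathbb Eg|\le\|g\|_{U^s}$.

We use the generalized von Neumann inequality of Green and Tao (see [6, §2]). If $\phi_0,\dots,\phi_l$, with $l\le s$, are pairwise linearly independent linear forms on $(\mathbb Z/N\mathbb Z)^2$, and $|g_i|\le1$, then
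$$\Big|\mathbb E_{b,j}\prod_{i=0}^lg_i(\phi_i(b,j))\Big|\le\|g_0\|_{U^s}.\tag{8}$$

**Lemma 5.** Fix $s\ge2$ and put $c=2^{-s-2}$. Let $N$ be a large prime and $I\subset\mathbb Z/N\mathbb Z$. There is a family $\mathcal N$ of at most $\exp(N^{1-c})$ subsets of $I$ such that every $\mathcal A\subset I$ satisfies $\|1_{\mathcal A}-1_{\tilde{\mathcal A}}\|_{U^s}\le N^{-c}$ for some $\tilde{\mathcal A}\in\mathcal N$.

*Proof.* Put $\varepsilon=N^{-2c}$. Form $\mathcal A'$ by keeping each element of $\mathcal A$ independently with probability $\varepsilon$. The values of $g=1_{\mathcal A}-\varepsilon^{-1}1_{\mathcal A'}$ are independent, have mean zero, and are at most $1/\varepsilon$ in size. Only cubes with a repeated vertex contribute to $\mathbb E\|g\|_{U^s}^{2^s}$, so
$$\mathbb E\|g\|_{U^s}^{2^s}\le4^sN^{-1}\varepsilon^{-2^s}=4^s\varepsilon^{2^s}.$$
By Markov's inequality, some choice of $\mathcal A'$ has $|\mathcal A'|\le3\varepsilon N$ and $\|g\|_{U^s}\ll\varepsilon$.

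Assign one such $\mathcal A'$ to each $\mathcal A$. At most $(N+1)^{3\varepsilon N}$ sets $\mathcal A'$ occur, and two sets with the same $\mathcal A'$ are at distance $O(\varepsilon)$. Let $\mathcal N$ contain one set $\mathcal A$ for each $\mathcal A'$ that occurs. ∎

## 5. Each residue class is equidistributed given the earlier ones

Fix $0<\delta<1/3$, and take $\Phi$ and $q_0$ from Lemma 4. From now on, $t$ is a uniformly random integer in $[1,X_0]$, where $X_0=\lfloor x/q_0\rfloor$. Thus $qX_0=(1+o(1))x$ for all $q\in\Phi$.

Let $\Theta=\{\theta\in[0,1):d(\theta)\ge1\}$, so $|\Theta|\le Q$. Fix a total order $\prec$ on $\Theta$ along which $d(\theta)$ is **non-increasing**. A *pair* $(q,\theta)$ always has $q\in\Phi$, $\theta\in\Theta$ and $q\theta\in\mathbb Z$. There are $E$ pairs.

For fixed $q$, the integers $q(t+b+\theta)$ with $0\le b<H$ fill the interval $[qt,q(t+H))$. Each $\theta$ corresponds to one residue class modulo $q$. For fixed $q$ and $b$, these integers are distinct as $t$ and $\theta$ vary. Hence
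$$\sum_{\theta:\ q\theta\in\mathbb Z}\ \sum_{0\le b<H}\mathbb P\big(q(t+b+\theta)\text{ is atypical}\big)=o(qH).\tag{9}$$
Define
$$T_{q,\theta}(b)=q(b+\theta)+\xi(q(t+b+\theta)),\qquad \rho_{q,\theta}(n)=\#\{0\le b<H:T_{q,\theta}(b)=n\}.$$

For each $\theta$, fix one pair $(q_\theta,\theta)$ and put $\xi_{\theta,b}=\xi(q_\theta(t+b+\theta))$. The forms $q_\theta(t+b+\theta)$, indexed by $(\theta,b)$, are admissible because $QH\le L$.

For any pair $(q,\theta)$, the integers $q(t+b+\theta)$ and $q_\theta(t+b+\theta)$ have the same prime factors above $w$. The contribution of the primes $p\le w$ to $f(m)$ depends only on $m\bmod\Pi$, and $q(t+b+\theta)\equiv q\theta\pmod\Pi$. So $\xi(q(t+b+\theta))-\xi_{\theta,b}$ is independent of $t$ and $b$, and is $O(w)$. Therefore
$$T_{q,\theta}(b)=qb+\xi_{\theta,b}+s_{q,\theta},\tag{10}$$
where the integers $s_{q,\theta}$ are not random and $|s_{q,\theta}|\le2Q$.

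**Proposition 6.** For each pair $(q,\theta)$, let $F_{q,\theta}:\mathbb Z\to[0,1]$ be a random function supported in $[0,qH)$. Suppose that $F_{q,\theta}$ is determined by the variables $\xi_{\theta',b}$ with $\theta'\prec\theta$. Then, for $x$ large in terms of $\delta$,
$$\Big|\mathbb E\sum_{(q,\theta)}\sum_nF_{q,\theta}(n)\Big(\rho_{q,\theta}(n)-\frac1q\Big)\Big|\ll\delta EH.$$
The implied constant does not depend on $\delta$.

*Proof.* Since $F=\int_0^11_{F>u}\,du$, we may assume that all the $F_{q,\theta}$ are indicator functions.

Put $A=1/\delta$ and fix an even integer $k\ge8(A+2)/\delta$. Choose a prime $N\in(10QH,20QH]$, so $N=H^{1+o(1)}$. For each $q$, apply Lemma 5 with $s=k+1$ and $I=[0,qH)$ to get a family $\mathcal N_q$. Choosing approximants by a fixed rule, write
$$F_{q,\theta}=\tilde F_{q,\theta}+G_{q,\theta},$$
where $\tilde F_{q,\theta}$ is the indicator of a member of $\mathcal N_q$, $|G_{q,\theta}|\le1$, and $\|G_{q,\theta}\|_{U^{k+1}}\le N^{-c}$. We regard both parts as functions on $\mathbb Z$ supported in $[0,qH)$. Both are determined by the $\xi_{\theta',b}$ with $\theta'\prec\theta$.

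**The contribution of $\tilde F$.** Fix $q$ and a residue $t_0\bmod H$. The intervals $[qt,q(t+H))$ with $t\equiv t_0\pmod H$ tile $\mathbb Z$. Writing $\tilde F^{(t)}$ to show the dependence on $t$, define
$$F^*(q\theta,\ qt+n)=\tilde F^{(t)}_{q,\theta}(n)\qquad(1\le t\le X_0,\ \ t\equiv t_0 \bmod H,\ \ 0\le n<qH),$$
and put $F^*=0$ on all other tiles. An interval of length $H$ meets at most two tiles. So $F^*$ has at most $qH(|\mathcal N_q|+1)^{2q}\le\exp(H^{1-c/2})$ patterns.

Apply Proposition 3 to $F^*$ with $X=qX_0$. If $m$ and $m+\xi(m)$ lie in different tiles, then $m$ is atypical or within $J$ of an endpoint. There are $o(x)$ such $m$, since $J=o(qH)$. Hence
$$\sum_{\substack{t\le X_0\\ t\equiv t_0\bmod H}}\sum_\theta\sum_n\tilde F^{(t)}_{q,\theta}(n)\Big(\rho_{q,\theta}(n)-\frac1q\Big)=o(x).$$
Sum over $t_0$, divide by $X_0$, and sum over $q$. The total contribution of $\tilde F$ is $o(EH)$.

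**The contribution of $G$.** We have $|\sum_nG_{q,\theta}(n)|\le N^{1-c}=o(H)$, so the terms involving $1/q$ contribute $o(EH)$. By (10), what remains is
$$\mathbb E\sum_\theta d(\theta)\sum_{0\le b<H}V_\theta(b,\xi_{\theta,b}),\tag{11}$$
where
$$V_\theta(b,j)=\frac1{d(\theta)}\sum_{q\in\Phi:\ q\theta\in\mathbb Z}G_{q,\theta}(qb+j+s_{q,\theta}).$$
Note that $|V_\theta|\le1$.

Suppose that $d(\theta)\ge w^\delta$. We claim that, for every value of $t$,
$$\sum_{0\le b<H}\sum_{|j|\le J}V_\theta(b,j)^k\ll_k HJ\,d(\theta)^{-k/2}+N^{2-c}\ll HJ\lambda^{-A-2}.\tag{12}$$
Expand the power as an average over tuples $(q_1,\dots,q_k)$. There are $O_k(d(\theta)^{k/2})$ tuples in which every entry is repeated, and they give the first term.

In any other tuple, some $q$ occurs exactly once. Group together the factors with equal $q_i$, and treat the restrictions on $b$ and $j$ as two further factors. There are then at most $k+2$ linear forms, namely $b$, $j$ and the distinct $q_ib+j$. They are pairwise independent modulo $N$. All arguments and supports lie in $[-2QH,2QH]$, so reducing modulo $N$ does not change the sum. By (8), the sum is at most $N^{2-c}$ in size. This proves (12).

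By (12) and Markov's inequality, for all but at most $H/\lambda$ values of $b$ the set
$$\{j:\ |j|\le J,\ |V_\theta(b,j)|>\delta\}$$
has at most $H\lambda^{-A}$ elements. Let $\mathcal B_{\theta,b}$ be this set when it satisfies that bound and $d(\theta)\ge w^\delta$. In all other cases put $\mathcal B_{\theta,b}=\varnothing$.

Order the indices $(\theta,b)$ lexicographically. Each $\mathcal B_{\theta,b}$ depends only on earlier variables. For every $u\ge1$, the indices with $d(\theta)\ge u$ form an initial segment. Applying Lemma 2 to that segment gives
$$\sum_{\theta:\ d(\theta)\ge u}\ \sum_b\mathbb P(\xi_{\theta,b}\in\mathcal B_{\theta,b})\le4\delta H\,\#\{\theta:d(\theta)\ge u\}.$$
Summing over the integers $u\ge1$, we get
$$\sum_\theta d(\theta)\sum_b\mathbb P(\xi_{\theta,b}\in\mathcal B_{\theta,b})\le4\delta EH.\tag{13}$$

We can now bound (11).

- Terms with $d(\theta)<w^\delta$ contribute $O(\delta EH)$, by Lemma 4.
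- The exceptional values of $b$ contribute at most $EH/\lambda$.
- If $|\xi_{\theta,b}|>J$, then $q(t+b+\theta)$ is atypical for every pair $(q,\theta)$. By (9), these terms contribute $o(EH)$.
- Terms with $\xi_{\theta,b}\in\mathcal B_{\theta,b}$ contribute $O(\delta EH)$, by (13).

Every remaining term has $|V_\theta(b,\xi_{\theta,b})|\le\delta$. This proves the proposition. ∎

## 6. Proof of Theorem 1

Fix $z_1,\dots,z_h\in(0,1)$ and put $\gamma=\sum_i(1-z_i)$. By the continuity theorem for probability generating functions, it suffices to prove that
$$\Gamma(x):=\frac1x\sum_{n\le x}\prod_{i=1}^hz_i^{r(n+i)}\longrightarrow e^{-\gamma}.\tag{14}$$

Keep the setting of Section 5. For $q\in\Phi$, list its fractions as $\theta_1\prec\dots\prec\theta_q$, and write $\rho_a=\rho_{q,\theta_a}$. For $0\le n<qH-h$, put
$$g_a(n)=\prod_{i=1}^hz_i^{(\rho_1+\dots+\rho_a)(n+i)},\qquad g_0(n)=1.$$
Let $C_a(n)=\sum_i\rho_a(n+i)$ if this sum is at least $2$, and let $C_a(n)=0$ otherwise. Then
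$$\prod_iz_i^{\rho_a(n+i)}=1-\sum_i(1-z_i)\rho_a(n+i)+O(C_a(n)).$$
Multiplying by $g_{a-1}(n)$ gives
$$g_a(n)=\Big(1-\frac\gamma q\Big)g_{a-1}(n)-\sum_i(1-z_i)g_{a-1}(n)\Big(\rho_a(n+i)-\frac1q\Big)+O(C_a(n)).$$
Iterating, we obtain
$$\begin{aligned}g_q(n)={}&\Big(1-\frac\gamma q\Big)^q+O\Big(\sum_{a=1}^qC_a(n)\Big)\\&-\sum_i(1-z_i)\sum_{a=1}^q\Big(1-\frac\gamma q\Big)^{q-a}g_{a-1}(n)\Big(\rho_a(n+i)-\frac1q\Big).\end{aligned}\tag{15}$$
Sum (15) over $0\le n<qH-h$ and $q\in\Phi$, and take expectations. The first term on the right gives $(e^{-\gamma}+o(1))EH$. We treat the other terms in turn.

**The last term.** For each $i$, apply Proposition 6 with
$$F_{q,\theta_a}(n+i)=(1-\gamma/q)^{q-a}g_{a-1}(n)\qquad(0\le n<qH-h),$$
extended by zero. By (10), this function is determined by the variables $\xi_{\theta',b}$ with $\theta'\prec\theta_a$. The total contribution is $O(\delta EH)$.

**The error term.** Fix $q$ and $a$, and write $T=T_{q,\theta_a}$ and $m_b=q(t+b+\theta_a)$. Call $b$ *crowded* if $|T(b)-T(b')|<h$ for some $b'\ne b$. Then $\sum_nC_a(n)$ is at most $h$ times the number of crowded $b$.

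Let $e_1$ count the $b$ with $m_b$ atypical. Let $e_2$ count the $(b,b')$ with $b\ne b'$, both $m_b$ and $m_{b'}$ typical, and $|T(b)-T(b')|<2h$. The number of crowded $b$ is at most $2e_1+e_2$. Indeed, a crowded typical index that does not occur in the count $e_2$ has an atypical neighbour, and no two such indices can share that neighbour.

Each $(b,b')$ counted by $e_2$ satisfies
$$|q(b-b')+\ell(m_b)-\ell(m_{b'})|\le2B+2h.$$
By Lemma 1 and (2),
$$\mathbb Ee_2\ll HB(1/q+1/H)+H^2L^{-4}=o(H),$$
because $q\ge\Pi$. Together with (9) for $e_1$, this shows that the error term contributes $o(EH)$.

**The left side.** The number $(\rho_1+\dots+\rho_q)(n)$ counts the $m\in[qt,q(t+H))$ with $m+f(m)=qt+\lfloor L\rfloor+n$. So
$$(\rho_1+\dots+\rho_q)(n)\le r(qt+\lfloor L\rfloor+n).\tag{16}$$
Sum (16) over $0\le n<qH$ and take expectations. By (9) and $J=o(qH)$, the left side is at least $(1-o(1))qH$. Since $\sum_{n\le y}r(n)\le y$, the right side is at most
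$$\frac H{X_0}\sum_{n\le q(X_0+H)+L}r(n)\le(1+o(1))qH.$$
Both sides of (16) are integers, so the expected number of $n\in[0,qH)$ at which they differ is $o(qH)$.

As $t$ varies, the intervals $qt+\lfloor L\rfloor+[0,qH)$ cover $[1,x]$ exactly $H$ times, apart from $o(x)$ integers at the ends. It follows that
$$\mathbb E\sum_ng_q(n)=(\Gamma(x)+o(1))qH.$$

Combining these estimates and dividing by $EH$, we get $\Gamma(x)=e^{-\gamma}+O(\delta)+o(1)$. Let $x\to\infty$ and then $\delta\to0$. This proves (14) and Theorem 1. ∎

## 7. Proof of Theorem 2

Let $f=\omega$. It suffices to show that, for every fixed $k$,
$$\sum_{x<n\le2x}r(n)^k\ll_kx.\tag{17}$$
Indeed, (17) makes every power of $r$ uniformly integrable. Theorem 1 then shows that the mean of $\binom{r(n)}k$ tends to its Poisson value $1/k!$. The number of solutions with $m<m'\le x$ lies between $\sum_{n\le x}\binom{r(n)}2$ and $\sum_{n\le x+2\log x}\binom{r(n)}2$, which gives the last assertion of the theorem.

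Split $r(n)=\sum_j1_{\omega(n-j)=j}$ as $r_1(n)+r_2(n)$, according as $j\le2L$ or $j>2L$. Since $2^{\omega(m)}\le\tau(m)$, there are $O(2^{-j}x\log x)$ integers $m\le2x$ with $\omega(m)=j$. By Minkowski's inequality,
$$\Big(\frac1x\sum_{x<n\le2x}r_2(n)^k\Big)^{1/k}\ll\sum_{j>2L}(2^{-j}\log x)^{1/k}=o(1).$$

For $r_1$ we use Tenenbaum's bound [13, Théorème 1 and the remarks following it]. For distinct $j_1,\dots,j_k\in[1,2L]$, it gives
$$\#\{x<n\le2x:\ \omega(n-j_i)=j_i\ \text{ for all }i\}\ll_kx\Big(\frac D{\varphi(D)}\Big)^{K}\prod_{i=1}^k\pi_{j_i},\tag{18}$$
where $K=K(k)$, $D=\prod_{i<i'}|j_i-j_{i'}|$, and $\pi_j=e^{-L}L^{j-1}/(j-1)!$.

(If $\prod_i(n-j_i)$ has a fixed prime divisor, that prime is at most $k$. In that case, split $n$ into progressions on which the exponents of all primes $p\le k$ in all the $n-j_i$ are constant. Apply the cited bound after dividing out these primes, using $\pi_{j-1}\le2\pi_j$. The $n$ that require a modulus larger than $x^{1/(4k)}$ number $O(x^{1-c})$ for some $c=c(k)>0$, which is negligible.)

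By Stirling's formula, $\pi_j\ll H^{-1}e^{-|j-L|/H}$ for $1\le j\le2L$. Every fixed power of $u/\varphi(u)$ has bounded mean. Hence, for each fixed $K'$,
$$\sum_{j\ne j'}\pi_j\pi_{j'}\Big(\frac{|j-j'|}{\varphi(|j-j'|)}\Big)^{K'}\ll\frac1H\sum_{u\ge1}e^{-u/(2H)}\Big(\frac u{\varphi(u)}\Big)^{K'}\ll1.$$
Since $D/\varphi(D)\le\prod_{i<i'}|j_i-j_{i'}|/\varphi(|j_i-j_{i'}|)$, Hölder's inequality shows that the sum of (18) over all distinct $j_1,\dots,j_k$ is $O_k(x)$. So every factorial moment of $r_1$ is bounded, and (17) follows. ∎
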